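\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\begin{document}

\begin{center}
Working Paper

\large \textbf{Large Sample Analysis of Optimal Matching} \vspace{0.5cm}

\normalsize
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Optimal matching without replacement, followed by a paired analysis, is a standard design for observational studies. With several continuous covariates and groups of comparable size, it has to our knowledge had no root-$n$ theory. This paper develops one by coupling the sample with a slightly displaced copy of itself. For matching on the squared Mahalanobis distance, the paired randomization test and the paired $t$ interval are shown to be asymptotically exact with two covariates when the outcome regression is Lipschitz, and with three covariates when its smoothness exceeds $3/2$. The covariate density needs bounded variation in only one treatment group. When matching is allowed to discard treated subjects, no bound on the propensity score is required, and the matched sample converges to the maximal balanced subpopulation. The threshold $3/2$ is sharp. Below it the test can reject a true null hypothesis with probability tending to one along a subsequence, whether or not the distance is squared. This disproves a conjecture of Guo and Rothenh\"ausler, who proposed that a Lipschitz regression suffices with up to three covariates.
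\end{abstract}

\section{Introduction}
\label{sec:intro}

Pair matching is among the oldest ways to adjust for confounding, and optimal matching \cite{Rosenbaum1989} is its standard formulation with several covariates. Let $\{Y_i,Z_i,X_i,\ i=1,\dots,n\}$ be independent and identically distributed. Here $Y_i$ is the outcome, $Z_i$ equals $1$ for a treated subject and $0$ for a control, and the covariate vector $X_i$ has a density $f$ on $\mathbb{R}^d$, with $d$ fixed. The propensity score is $e(x)=\Pr(Z=1\mid X=x)$. The two groups have the sub-densities $f_1=fe$ and $f_0=f(1-e)$, and the sizes $N_1$ and $N_0$.

We work with potential outcomes $Y(1)$ and $Y(0)$, and assume that $Y=Y(Z)$ and $\{Y(1),Y(0)\}\perp Z\mid X$. Write $\mu_z(x)$ and $\sigma_z^2(x)$ for the conditional mean and variance of $Y(z)$ given $X=x$, and put $\Delta(x)=\mu_1(x)-\mu_0(x)$. The sharp null hypothesis is $Y(1)=Y(0)$.

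A matching $M$ is a set of $N$ disjoint pairs $(i,j)$ with $Z_i=1$ and $Z_j=0$, chosen without looking at the outcomes. The matched data are usually analyzed as a paired experiment. The differences $D_{ij}=Y_i-Y_j$ are summarized by their mean $\hat\Delta$ and sample variance $S^2$. The paired randomization test compares $|\sum_M D_{ij}|$ with its distribution under independent random changes of sign. Whether these procedures are valid depends on the residual imbalance
\begin{equation}
B(g)=\sum_{(i,j)\in M}\{g(X_i)-g(X_j)\}. \label{eq:B}
\end{equation}
Inexact matching adds the bias $B(\mu_0)/N$ to $\hat\Delta$, so we need $B(\mu_0)=o_p(\sqrt n)$.

The usual argument bounds each term of (\ref{eq:B}) by the distance within the pair. That distance is typically of order $n^{-1/d}$, so the argument works only for $d=1$ unless controls are far more numerous than treated subjects. Abadie and Imbens \cite{Abadie2012} let the number of controls grow as a higher power of the number treated, and Abadie and Spiess \cite{Spiess} assume that the total distance is negligible. For matching \emph{with} replacement, the terms are known to cancel to first order \cite{Abadie2006,Viel}. Those calculations rest on the distribution of a nearest neighbor. Without replacement, one subject can set off a chain of reassignments, a difficulty emphasized by S\"avje \cite{Savje}. The closest work is that of Guo and Rothenh\"ausler \cite{Guo}. They proved that the paired randomization test is asymptotically valid after optimal Mahalanobis matching when $e$ stays below $1/2$, $\mu_0$ is Lipschitz, and only one covariate is continuous. They conjectured that validity persists with up to three continuous covariates.

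This paper studies the question with a coupling argument. The matching weights of Li \cite{Li2011} (see also \cite{LiGreene}) were proposed as a replacement for matching on the propensity score. We use them to identify the population selected by multivariate matching. Section \ref{sec:subset} treats optimal matching of a subset, identifies the matched population, and bounds the imbalance. Section \ref{sec:pair} transfers the bound to ordinary optimal matching and justifies the paired analysis. Section \ref{sec:sharp} shows that the smoothness condition is sharp and that the conjecture is false. All proofs are in the Appendix.

\section{Optimal Subset Matching}
\label{sec:subset}

Let $\|x\|_{\hat A}^2=x^T\hat Ax$, where the positive definite matrix $\hat A$ is computed from the covariates and assignments. We assume that $\hat A=A+O_p(n^{-1/2})$ for a fixed positive definite $A$. When $X$ has four moments and $\hat A$ is the inverse sample covariance matrix, this condition holds and $\|\cdot\|^2_{\hat A}$ is the Mahalanobis distance in its quadratic form \cite{Rubin1980}. Following Rosenbaum \cite{Rosenbaum2012}, an \emph{optimal subset matching} with threshold $\lambda=\lambda_n>0$ maximizes the gain
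\begin{equation}
G(M)=\sum_{(i,j)\in M}\bigl(\lambda-\|X_i-X_j\|_{\hat A}^2\bigr) \label{eq:gain}
\end{equation}
over matchings of all sizes.

The matching weight of subject $i$ is
$$
W_i=\frac{\min\{e(X_i),1-e(X_i)\}}{Z_ie(X_i)+(1-Z_i)\{1-e(X_i)\}}=\frac{m(X_i)}{f_{Z_i}(X_i)},\qquad m=\min(f_0,f_1).
$$
Suppose each subject is kept with probability $W_i$. The kept treated subjects and the kept controls then both have sub-density $m$, and no larger balanced pair of subpopulations exists \cite{Li2011}. We assume that $\Psi=\int m>0$, and write $f^*=m/\Psi$ for the covariate density of this maximal balanced subpopulation.

\medskip
\textbf{Proposition 1.} \textit{Let $M$ be an optimal subset matching with $\lambda\to0$ and $n\lambda^{d/2}\to\infty$. For every $g$ with $E|g(X)|<\infty$,
$$
\frac1n\sum_{(i,j)\in M}g(X_i)\to_p\Psi\int gf^*\quad\mathrm{and}\quad\frac1n\sum_{(i,j)\in M}g(X_j)\to_p\Psi\int gf^*.
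$$
In particular, $N/n\to_p\Psi$.}
\medskip

Thus the algorithm finds the maximal balanced subpopulation without estimating the propensity score. Proposition 1 gives only $B(g)=o_p(n)$. To obtain a rate we need one regularity condition.

\medskip
(A1) At least one of $f_0$ and $f_1$ has bounded variation on $\mathbb{R}^d$. That is, it is an $L^1$ limit of smooth functions whose gradients have bounded $L^1$ norms.
\medskip

A Lipschitz density on a convex body satisfies (A1), as does any smooth density with an integrable gradient. The density of the other group may be arbitrarily rough. Let $C^1$ denote the Lipschitz functions on $\mathbb{R}^d$. For $1<s\le2$, let $C^s$ denote the functions whose gradient is bounded and H\"older continuous with exponent $s-1$.

\medskip
\textbf{Proposition 2.} \textit{Assume (A1), and let $M$ be an optimal subset matching with $\lambda\to0$. If $g\in C^s$ with $1\le s\le2$, then
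$$
B(g)=O_p\bigl(n\lambda^{s/2}+n^{3/4}\lambda^{1/2}\bigr).
$$}

Bounding the pairs one at a time gives only $n\lambda^{1/2}$. The improvement has a simple explanation. Suppose that matched controls tend to lie to the right of their treated partners. Moving all treated subjects a distance $t$ to the right would then raise the optimal gain by about $2t$ times the imbalance. Now regard the actual and the displaced populations as two groups, and sample from each the part they have in common. A fraction $1-O(t)$ of the subjects is kept, and the kept subjects are identically distributed in the two groups. Each remaining subject can change the optimal gain by at most $\lambda$. The expected gain therefore changes by $O(n\lambda t)$, which leaves room for an imbalance of only $O(n\lambda)$, apart from random fluctuation.

This argument uses only the optimal \emph{value} of (\ref{eq:gain}), so the chains of reassignments never have to be followed. The sampling step is the classical maximal coupling \cite{Lindvall}, whose sampling probabilities have the same form as matching weights. Comparing an optimization problem on two nearby distributions is also familiar from the study of fluctuations \cite{Chatterjee}.

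\section{Optimal Pair Matching and Paired Inference}
\label{sec:pair}

An \emph{optimal pair matching} minimizes $\sum_M\|X_i-X_j\|_{\hat A}^2$ among the matchings that use every treated subject. It exists when $N_0\ge N_1$. Close matches for all treated subjects cannot be expected when $e$ exceeds $1/2$ \cite{Savje}, so we add the following condition.

\medskip
(A2) The support of $X$ is a bi-Lipschitz image of $[0,1]^d$, such as a convex body. On it, $f$ is bounded away from zero and $e\le1/2-\delta$ for some $\delta\in(0,1/2)$.
\medskip

Under (A2) the treated subjects have matching weight $1$, and the weights of the controls are bounded away from $1$. The maximal balanced subpopulation is then the treated population, and there is a surplus of controls everywhere.

\medskip
\textbf{Proposition 3.} \textit{Assume (A2). With probability tending to one, the optimal pair matchings are exactly the optimal subset matchings with $\lambda=n^{-2/d}(\log n)^4$. If (A1) also holds and $g\in C^s$ with $1\le s\le 2$, then optimal pair matching gives $B(g)=o_p(\sqrt n)$ whenever $s>d/2$, and also when $d=2$ and $s=1$.}
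\medskip

To describe the paired analysis, define
$$
\Delta_0=\int\Delta f^*,\qquad V_0=\int(\sigma_0^2+\sigma_1^2)f^*,\qquad V_1=\int(\Delta-\Delta_0)^2f^*.
$$
Here $\Delta_0$ is the estimand of the matching weight estimator \cite{Li2011}. Let $\Delta_M=N^{-1}\sum_M\Delta(X_i)$ be the average effect among the matched treated subjects. The last condition concerns the outcomes.

\medskip
(A3) The conditional fourth central moments of $Y(0)$ and $Y(1)$ given $X$ are bounded, $E\{\Delta(X)^2\}<\infty$, and $V_0>0$.

\medskip
\textbf{Proposition 4.} \textit{Assume (A1), (A3), and $\mu_0\in C^s$ with $1\le s\le2$. Suppose that either}

\textit{(a) $M$ is an optimal subset matching with $n^{2/d}\lambda\to\infty$ and $n^{1/s}\lambda\to0$, or}

\textit{(b) $M$ is an optimal pair matching, (A2) holds, and $s>d/2$ or $(d,s)=(2,1)$.}

\noindent\textit{Then
$$
\sqrt N(\hat\Delta-\Delta_M)\to_dN(0,V_0),\qquad \Delta_M\to_p\Delta_0,\qquad S^2\to_pV_0+V_1.
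$$
Under the sharp null, the rejection probability of the level $\alpha$ paired randomization test converges to $\alpha$. In case (b), $\Delta_0$ is the average treatment effect on the treated, and
$$
\sqrt N(\hat\Delta-\Delta_0)/S\to_dN(0,1).
$$}

In case (b), the ordinary paired $t$ interval thus has asymptotically exact coverage, with no bias correction and no tuning parameter. In case (a), a suitable threshold exists precisely when $s>d/2$. This case allows unbounded covariates and propensity scores equal to $0$ or $1$ on part of the population. The paired interval is then asymptotically conservative for $\Delta_M$, and exact if the effect is constant. We do not claim a root-$n$ rate for $\Delta_M-\Delta_0$ in case (a).

\section{Sharpness of the Smoothness Condition}
\label{sec:sharp}

Call a matching \emph{locally optimal} if it uses every treated subject, and no treated subject is closer to an unused control than to its own partner. A matching that minimizes the sum of any strictly increasing function of the distances has this property. So does greedy nearest neighbor matching.

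\medskip
\textbf{Proposition 5.} \textit{Let $d\ge3$, $1\le s\le2$ and $s<d/2$, and let $\hat A$ be the inverse sample covariance matrix. Fix any rule that returns a locally optimal matching when $N_0\ge N_1$, and any $\alpha\in(0,1)$. There is a distribution, not depending on $n$, with the following properties:}

\textit{(i) $X$ is supported on $[0,1]^d$, $f_1$ is constant there, $f$ is bounded above and below, and $e$ takes two positive values, the larger being $1/3$;}

\textit{(ii) $Y(1)=Y(0)=\mu_0(X)+\epsilon$, where $\mu_0\in C^s$ and $\epsilon$ is standard normal and independent of $(X,Z)$;}

\textit{(iii) the rejection probability of the level $\alpha$ paired randomization test has upper limit $1$ as $n\to\infty$.}
\medskip

This distribution satisfies (A1)--(A3). Taking $d=3$ and $s=1$ disproves the conjecture in \cite{Guo}. In the example, controls are abundant in many small cubes on which $\mu_0$ is slightly raised. Matching selects those controls disproportionately, and the errors within pairs do not cancel. Table \ref{tab1} summarizes the results.

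\begin{table}[h]
\begin{center}
\begin{tabular}{lccc}
\hline
Covariates & Test is valid & Test can fail & Not decided\\
\hline
$d=1,2$ & $s\ge1$ & -- & --\\
$d=3$ & $s>3/2$ & $s<3/2$ & $s=3/2$\\
$d=4$ & -- & $s<2$ & $s=2$\\
$d\ge5$ & -- & $s\le2$ & --\\
\hline
\end{tabular}
\end{center}
\caption{The paired randomization test after optimal pair matching on the squared distance, under (A1)--(A3) with $\mu_0\in C^s$, $1\le s\le2$.}
\label{tab1}
\end{table}

Two limitations should be noted. First, some authors, including to our knowledge \cite{Guo}, minimize the sum of the unsquared distances. Proposition 5 covers that convention. Our positive results do not, because their proof expands a square. Second, the counterexample has a rough propensity score. We have not determined whether a Lipschitz regression suffices for $d=3$ when both $f_0$ and $f_1$ are smooth.

\section*{Appendix: Proofs}

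The Euclidean norm is $|\cdot|$, and $c,C$ are positive constants that do not depend on $n$. We work on the event, of probability tending to one, that $A/2\preceq\hat A\preceq2A$. Deleting a pair cannot raise the gain of an optimal subset matching, so all its pairs satisfy
\begin{equation}
|X_i-X_j|\le C\sqrt\lambda. \label{eq:short}
\end{equation}
We use the Efron--Stein inequality in the following form. If changing one of $n$ independent arguments changes a function by at most $b$, then its variance is at most $nb^2/2$.

\subsection*{Proof of Proposition 1}

Choose $r=r_n$ with $r^2/\lambda\to0$ and $nr^d\to\infty$. Fix a cube $R$, and cut it into congruent cells with side between $r/2$ and $r$. Keep each subject independently with probability $W_i$. In a cell $Q$, the numbers of kept treated subjects and kept controls both have mean $n\int_Qm$, and their difference has variance $2n\int_Qm$. By the Cauchy--Schwarz inequality, the expected sum over cells of the absolute differences is at most $C(nr^{-d})^{1/2}=o(n)$.

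Pairing as many kept subjects as possible within each cell therefore gives $N'$ pairs, where $N'/n\to_p\int_Rm$. By optimality,
$$
\lambda N\ge G(M)\ge(\lambda-Cr^2)N'.
$$
Since $R$ is arbitrary, $N/n\ge\Psi-o_p(1)$.

Let $g$ and $\chi$ be Lipschitz functions with values in $[0,1]$. By (\ref{eq:short}),
$$
\sum_Mg(X_i)\le\sum_{Z_i=1}(g\chi)(X_i)+\sum_{Z_j=0}\{g(1-\chi)\}(X_j)+Cn\sqrt\lambda.
$$
Apply the law of large numbers, and let $\chi$ approach the indicator of $\{f_1\le f_0\}$ in $L^1(f)$. This gives $n^{-1}\sum_Mg(X_i)\le\int gm+o_p(1)$. The same bound for $1-g$, combined with the lower bound on $N$, gives the reverse inequality.

The limit extends to bounded Lipschitz functions by linearity. These are dense in $L^1(f)$, and $|\sum_Mg(X_i)|\le\sum_{i=1}^n|g(X_i)|$, so it extends to all integrable $g$. The proof for the controls is symmetric. \qed

\subsection*{Proof of Proposition 2}

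The gain treats the two groups symmetrically, so we may assume that $f_1$ has bounded variation.

\medskip
\textbf{Lemma.} \textit{Let $\xi=\xi_n:\mathbb{R}^d\to\mathbb{R}^d$ be smooth, with $|\xi|\le C$ and Lipschitz constant at most $L=L_n\ge1$. Suppose that $Ln^{-1/4}\lambda^{1/2}\to0$. Then every optimal subset matching satisfies
$$
\tilde B(\xi):=\sum_M\xi(X_i)^T(X_i-X_j)=O_p\bigl(n\lambda L+n^{3/4}\lambda^{1/2}\bigr).
$$}

\textit{Proof.} Put $T_t(x)=x+tA^{-1}\xi(x)$. When $|t|L$ is small, $T_t$ is a diffeomorphism of $\mathbb{R}^d$. Its Jacobian determinant $J_t$ lies in $[1/2,2]$ and satisfies $|J_t-1|\le C|t|L$. Move each treated subject from $X_i$ to $T_t(X_i)$, and leave the controls in place. Let $p_t(x,z)$ be the joint density of covariate and assignment after the move, so that $p_0(x,z)=f_z(x)$. Let $\Gamma(t)$ be the maximal gain of the displaced sample, computed with $A$ in place of $\hat A$.

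\textit{Step 1: the two populations are close.} If $f_1$ is smooth, a change of variables gives
\begin{align*}
\|p_t-p_0\|_1&=\int|f_1(x)-f_1(T_tx)J_t(x)|\,dx\\
&\le\int|f_1(x)-f_1(T_tx)|\,dx+\int f_1(T_tx)|1-J_t(x)|\,dx\\
&\le C|t|\,\|\nabla f_1\|_1+C|t|L\,\|f_1\|_1.
\end{align*}
For the first integral we integrated $\nabla f_1$ along the path $u\mapsto T_ux$ and used $J_u\ge1/2$. Push-forward by $T_t$ preserves $L^1$ distances, so approximation in $L^1$ shows that $\|p_t-p_0\|_1\le C|t|L$ under (A1).

\textit{Step 2: their optimal gains are close.} Deleting a subject lowers the maximal gain by an amount between $0$ and $\lambda$. Replacing a subject therefore changes it by at most $\lambda$, and $\mathrm{var}\,\Gamma(t)\le n\lambda^2/2$.

Take a sample from $p_0$ and keep each subject with probability $\min(p_0,p_t)/p_0$, the matching weight for these two populations. Replace every other subject by an independent draw from the density proportional to $p_t-\min(p_0,p_t)$. The result is an independent sample from $p_t$, and the expected number of replacements is $n\|p_t-p_0\|_1/2$. Hence $|E\Gamma(t)-E\Gamma(0)|\le Cn\lambda|t|L$. Together with the variance bound, this gives for the original displaced sample
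\begin{equation}
E|\Gamma(t)-\Gamma(0)|\le Cn\lambda|t|L+\sqrt{2n}\,\lambda. \label{eq:close}
\end{equation}

\textit{Step 3: imbalance would separate them.} Both $M$ and an optimal matching for the matrix $A$ satisfy (\ref{eq:short}). For each of them, exchanging $A$ and $\hat A$ changes the gain by at most $Cn\lambda\|\hat A-A\|$. The gain of $M$ under $A$ is thus at least $\Gamma(0)-E_n$, where $0\le E_n=O_p(\sqrt n\,\lambda)$. Moreover,
$$
\|T_tX_i-X_j\|_A^2=\|X_i-X_j\|_A^2+2t\,\xi(X_i)^T(X_i-X_j)+t^2\|A^{-1}\xi(X_i)\|_A^2 .
$$
Using the pairs of $M$ in the displaced sample gives
$$
\Gamma(t)\ge\Gamma(0)-E_n-2t\tilde B(\xi)-Cnt^2 .
$$
This holds for both signs of $t$. For $t>0$ it follows that
$$
2t|\tilde B(\xi)|\le|\Gamma(t)-\Gamma(0)|+|\Gamma(-t)-\Gamma(0)|+E_n+Cnt^2.
$$
Take $t=n^{-1/4}\lambda^{1/2}$ and apply (\ref{eq:close}). \qed
\medskip

For $s=1$, Proposition 2 follows from (\ref{eq:short}). For $s>1$, let $\xi$ be the convolution of $\nabla g$ with a smooth, compactly supported probability kernel of bandwidth $\sqrt\lambda$. Then $\xi$ is bounded, $|\xi-\nabla g|\le C\lambda^{(s-1)/2}$, and we may take $L=C\lambda^{(s-2)/2}$. The condition of the Lemma holds because $n^{-1/4}\lambda^{(s-1)/2}\to0$. Taylor's theorem and (\ref{eq:short}) give $|B(g)-\tilde B(\xi)|\le Cn\lambda^{s/2}$, and the Lemma completes the proof. \qed

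\subsection*{Proof of Proposition 3}

Cut the unit cube into $q^d$ congruent cubes, and call their images in the support of $X$ cells. Each cell $Q$ has diameter at most $C/q$. The probabilities $\pi_z(Q)=\int_Qf_z$ satisfy
$$
\pi_0(Q)\ge cq^{-d},\qquad \pi_1(Q)\le\rho\,\pi_0(Q),\qquad \rho=\frac{1-2\delta}{1+2\delta}<1.
$$
Here $\rho$ is an upper bound for the matching weights of the controls. Let $N_z(Q)$ count the subjects of group $z$ in $Q$.

\textit{Equivalence of the two matchings.} Take $q=\lfloor\{n/(C_0\log n)\}^{1/d}\rfloor$ with $C_0$ large. By Chernoff's inequality and a union bound, there is a constant $\gamma>0$ such that, with probability tending to one, every cell has $N_0(Q)\ge(1+\gamma)N_1(Q)$. On this event we use the standard fact that expansion produces short augmenting paths \cite{Motwani}, as follows.

Suppose an optimal subset matching $M$ omits a treated subject $i_0$. Set $S_0=\{i_0\}$. Given a set $S_k$ of treated subjects, let $U_k$ be the set of controls in the cells that meet $S_k$. Then $|U_k|\ge(1+\gamma)|S_k|$. If all members of $U_k$ are matched, form $S_{k+1}$ by adding their partners to $S_k$, so that $|S_{k+1}|\ge(1+\gamma)|S_k|$. Since $|S_k|\le n$, there is a first $k\le C\log n$ at which $U_k$ contains an unused control.

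Tracing the construction backward gives distinct subjects $i_0,j_0,\dots,i_k,j_k$ such that $i_l$ and $j_l$ share a cell, $(i_{l+1},j_l)\in M$ for $l<k$, and $j_k$ is unused. Replace these $k$ pairs of $M$ by the $k+1$ pairs $(i_l,j_l)$. The gain increases by at least
$$
\lambda-C(k+1)q^{-2}\ge n^{-2/d}\{(\log n)^4-C(\log n)^{1+2/d}\}>0
$$
for large $n$, a contradiction. Every optimal subset matching therefore uses all treated subjects. For such matchings the gain equals $\lambda N_1$ minus the total squared distance, which proves the equivalence.

\textit{The case $s>d/2$.} Here $d\le3$. Proposition 2 gives
$$
B(g)=O_p\bigl\{(n^{1-s/d}+n^{3/4-1/d})(\log n)^4\bigr\}=o_p(\sqrt n).
$$

\textit{The case $d=2$, $s=1$.} We first show that
\begin{equation}
\sum_M|X_i-X_j|^2=O_p(1), \label{eq:total}
\end{equation}
using a dyadic construction of the kind in \cite{AKT}. Consider the nested partitions with $q=2^l$ for $0\le l\le l_0$, where $4^{l_0}\le n<4^{l_0+1}$. Pair as many subjects as possible within the finest cells. Pair as many of the remaining subjects as possible within the cells of the next coarser level, and continue. If $N_0\ge N_1$, all treated subjects are eventually used.

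After a cell $Q$ has been processed, it has $\{N_1(Q)-N_0(Q)\}_+$ unmatched treated subjects. With $\theta=-\frac12\log\rho$,
$$
E\{N_1(Q)-N_0(Q)\}_+\le\theta^{-1}E\exp[\theta\{N_1(Q)-N_0(Q)\}]\le\theta^{-1}\exp\{-n\pi_0(Q)(1-\sqrt\rho)^2\}.
$$
There are $4^l$ cells at level $l$, and a pair formed at level $l-1$ has squared length at most $C4^{-l}$. The expected total squared length is therefore at most
$$
Cn4^{-l_0}+C\sum_{l=1}^{l_0}\exp(-cn4^{-l})=O(1).
$$
The optimality of $M$ and the equivalence of the norms give (\ref{eq:total}).

Now assume that $f_1$ has bounded variation; otherwise exchange the groups in what follows. Fix a smooth, compactly supported $\xi$, and define
$$
\omega_n(x)=\sup_{0<|y-x|\le C\sqrt\lambda}\frac{|g(x)-g(y)-\xi(x)^T(x-y)|}{|x-y|},
$$
with $C$ from (\ref{eq:short}). These functions are uniformly bounded. By Rademacher's theorem they converge almost everywhere to $|\nabla g-\xi|$. By the Cauchy--Schwarz inequality,
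$$
|B(g)-\tilde B(\xi)|\le\Bigl\{\sum_{Z_i=1}\omega_n(X_i)^2\Bigr\}^{1/2}\Bigl\{\sum_M|X_i-X_j|^2\Bigr\}^{1/2}.
$$
The expectation of the first sum, divided by $n$, converges to $\int|\nabla g-\xi|^2f_1$. This can be made arbitrarily small by the choice of $\xi$. The second sum is $O_p(1)$ and does not involve $\xi$. For each fixed $\xi$, the Lemma gives $\tilde B(\xi)=o_p(\sqrt n)$. Hence $B(g)=o_p(\sqrt n)$. \qed

\subsection*{Proof of Proposition 4}

In both cases Proposition 1 and (\ref{eq:short}) apply; in case (b) this follows from Proposition 3. Also $B(\mu_0)=o_p(\sqrt n)$. In case (a) this follows from Proposition 2 because $\lambda=o(n^{-1/s})$ and $s\le2$, and in case (b) it is part of Proposition 3. Put $\epsilon_i=Y_i-\mu_{Z_i}(X_i)$. Then
$$
D_{ij}=\Delta(X_i)+\{\mu_0(X_i)-\mu_0(X_j)\}+(\epsilon_i-\epsilon_j).
$$
The middle terms tend to zero uniformly, and their sum is $o_p(\sqrt N)$.

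Condition on the covariates, the assignments and the matching. The last terms are then independent and centered, with bounded fourth moments. By Proposition 1, their average variance converges to $V_0$. Lyapunov's theorem gives $\sqrt N(\hat\Delta-\Delta_M)\to_dN(0,V_0)$, with the conditional distribution converging in probability.

Proposition 1 also gives $\Delta_M\to_p\Delta_0$ and $N^{-1}\sum_M\Delta(X_i)^2\to_pV_1+\Delta_0^2$. The conditional Chebyshev inequality gives
$$
N^{-1}\sum_M(\epsilon_i-\epsilon_j)^2\to_pV_0,\qquad N^{-1}\sum_M\Delta(X_i)(\epsilon_i-\epsilon_j)\to_p0.
$$
Hence $S^2\to_pV_0+V_1$.

Under the sharp null, $\Delta\equiv0$, so $\sum_MD_{ij}/(\sum_MD_{ij}^2)^{1/2}\to_dN(0,1)$. By the Berry--Esseen theorem, the distribution of this ratio under random sign changes is within
$$
C\sum_M|D_{ij}|^3\Big/\Bigl(\sum_MD_{ij}^2\Bigr)^{3/2}=O_p(n^{-1/2})
$$
of the standard normal in Kolmogorov distance. The $p$-value is therefore asymptotically uniform.

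In case (b), $m=f_1$, and $\Delta_M$ is the average of $\Delta(X_i)$ over all treated subjects. Thus $\sqrt N(\Delta_M-\Delta_0)\to_dN(0,V_1)$. This term is determined by the conditioning variables, so it is asymptotically independent of $\sqrt N(\hat\Delta-\Delta_M)$. The last assertion follows. \qed

\subsection*{Proof of Proposition 5}

\textit{The covariate distribution.} Choose $\kappa>0$ small, and then $K$ large, so that
\begin{equation}
\exp\{-\kappa-2(1+4\sqrt d)^d\kappa\}\,\Pr\{\mathrm{Poisson}(2^{-d}K\kappa)\ge9\}>0.95. \label{eq:const}
\end{equation}
Take cubes $R_1,R_2,\dots$ in $(0,1)^d$ with volumes $v_k>0$, each at a positive distance from the union of the others. Cut $R_k$ into congruent cells of side $h_k$. The \emph{core} of a cell is the concentric cube of side $h_k/2$, and its \emph{neighborhood} is the concentric cube of side $(1+4\sqrt d)h_k$. Let $H_k$ be the union of the cores in $R_k$, and put $H=\bigcup_kH_k$. On $[0,1]^d$ define
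$$
f_1=c_0,\qquad f_0=c_0(2+K1_H),\qquad c_0=\Bigl(3+2^{-d}K\sum_kv_k\Bigr)^{-1}.
$$
Then (i) holds.

Take $\sum_kv_k$ so small that the covariance matrix of $X$ has condition number below $2$, whatever the $h_k$. With probability tending to one, $\|x\|_{\hat A}\le\|y\|_{\hat A}$ then implies $|x|\le2|y|$. Put $n_k=\lceil\kappa/(c_0h_k^d)\rceil$. Choose $h_k\downarrow0$ so quickly that the neighborhoods of the cells in $R_k$ meet no other $R_l$, and
\begin{equation}
v_kn_k^{1/2-s/d}\to\infty. \label{eq:grow}
\end{equation}
This is possible because $s<d/2$. From now on $n=n_k$. The expected number of treated subjects in $R_k$ is $a_k=c_0nv_k$, and $a_k/\sqrt n\to\infty$.

\textit{Many matched controls lie in the cores.} Call a cell of $R_k$ good if it contains exactly one treated subject, its core contains at least nine controls, and its neighborhood contains no control outside $H_k$. These three counts refer to disjoint sets of values of $(X,Z)$. Uniformly over the cells, they are asymptotically independent Poisson variables, with means $\kappa$, at least $2^{-d}K\kappa$, and at most $2(1+4\sqrt d)^d\kappa$. By (\ref{eq:const}), each cell is good with probability at least $0.95\kappa$ for large $k$.

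The number of cells is asymptotic to $a_k/\kappa$. One subject affects a bounded number of cells, so the number of good cells has variance $O(n)$. With probability tending to one, there are thus at least $0.9a_k$ good cells.

Let $U$ be the number of matched controls in $H_k$. At most $U/9$ good cells have all their core controls matched. In any other good cell, the treated subject has an unused control within distance $\sqrt d\,h_k$. By local optimality its partner lies in the neighborhood of the cell, and hence in $H_k$. There are at most $U$ cells of this second kind. Therefore $10U/9\ge0.9a_k$, that is, $U\ge0.81a_k$.

\textit{The outcome regression.} Let $\phi$ be smooth with values in $[0,1]$, equal to $1$ on $[-1/4,1/4]^d$, and supported in $(-3/8,3/8)^d$. Then $\int\phi\le(3/4)^3<0.43$. Define
$$
g_k(x)=h_k^s\sum_b\phi\{(x-b)/h_k\},
$$
where $b$ runs over the centers of the cells of $R_k$. By Chebyshev's inequality, the sum of $g_k$ over the treated subjects is at most $0.5h_k^sa_k$ with probability tending to one. Its sum over the matched controls is at least $h_k^sU$. Hence $|B(g_k)|\ge0.3h_k^sa_k$ with probability tending to one, and (\ref{eq:grow}) gives $|B(g_k)|/\sqrt n\to_p\infty$.

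Set $\mu_0=\sum_lu_lg_l$ with $u_l\in[0,1]$. The bumps have disjoint supports, vanish near the boundaries of their cells, and have uniformly bounded $C^s$ norms. So $\mu_0$ is bounded and belongs to $C^s$.

For the moment, let the $u_l$ be independent uniform variables, independent of everything else. Condition on the covariates, the assignments, the matching and all $u_l$ with $l\ne k$. Then $B(\mu_0)$ is uniform on an interval of length $|B(g_k)|$. For every $t>0$, the conditional probability that $|B(\mu_0)|\le t\sqrt n$ is at most $2t\sqrt n/|B(g_k)|$. Thus $|B(\mu_0)|/\sqrt n\to_p\infty$.

Finally, $\sum_MD_{ij}=B(\mu_0)+O_p(\sqrt n)$ and $\sum_MD_{ij}^2=O_p(n)$. By Chebyshev's inequality, the randomization $p$-value is at most $\sum_MD_{ij}^2/(\sum_MD_{ij})^2$, which tends to zero in probability. The probability of not rejecting at sample size $n_k$, averaged over $(u_l)$, therefore tends to zero. By Fatou's lemma, its lower limit is zero for some fixed sequence $(u_l)$. This proves (ii) and (iii). \qed

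\end{document}
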